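# Layered steady states of reaction–diffusion systems with delayed kinetics: a sharp SLEP criterion and the arithmetic of the delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the singular limit eigenvalue problem (SLEP) method to activator–inhibitor systems with delays in the nonlinear reaction terms, a problem posed by Wu and Yi. For delayed autocatalysis, under a stability condition on the outer regions, we prove that an explicit index decides the stability of a layered steady state as the layer width $\epsilon$ tends to zero. The criterion is uniform in the mean delay and in the delay distribution, and it covers isolated and membrane-coupled reactors. One discrete delay, however short and however weak, destabilizes the layer, and the critical delay is an explicit multiple of $\sqrt\epsilon$. With two delays, stability is read off from a family of Ford discs. It can hold for all small $\epsilon$ only if the ratio of the delays is badly approximable. For almost every ratio and large relaxation parameter, it is lost and regained infinitely often as $\epsilon\to0$. Almost every choice of three or more delays gives stability, and so does every kernel with a density.

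## 1. Introduction

Transition layers are the basic large-amplitude patterns of the reaction–diffusion (RD) system

$$
\alpha u_t=\epsilon u_{xx}+\epsilon^{-1}f(u,v),\qquad v_t=dv_{xx}+g(u,v),\qquad 0<x<1, \tag{1.1}
$$

where $u$ is an activator, $v$ is an inhibitor and $0<\epsilon\ll1$. Neumann conditions are imposed throughout. Mimura, Tabata and Hosono [MTH] constructed layered steady states of (1.1). Nishiura and Fujii [NF] proved their stability by the SLEP method, and Nishiura and Mimura [NM] showed that they give way to breathers when $\alpha$ is small.

Wu and Yi [WY1] recently adapted the method to two reactors with delayed exchange through a membrane. There the delayed term is smaller than the activator kinetics by a factor $\epsilon$, and the critical eigenvalues stay bounded. In their last concluding remark they ask for a SLEP theory in which the delay enters the reaction terms themselves. This is where gene expression delays act [GM].

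We therefore consider

$$
\begin{cases}
\alpha\,\partial_tu_i=\epsilon\,\partial_x^2u_i+\epsilon^{-1}F(u_i,v_i,L[u_i],L[v_i])+k_1(L_1[u_j]-L_2[u_i]),\\
\partial_tv_i=d\,\partial_x^2v_i+G(u_i,v_i,L[u_i],L[v_i])+k_2(v_j-v_i),
\end{cases} \tag{1.2}
$$

where $\{i,j\}=\{1,2\}$, $k_1,k_2\ge0$, and

$$
L[u](x,t)=\int_{[0,\infty)}u(x,t-\tau s)\,d\mu(s).
$$

Here $\mu$ is a probability measure with mean one and a finite exponential moment, so $\tau>0$ is the mean delay. Each of $L_1,L_2$ is either $L$ or the identity, which includes the six couplings of [WY1]. For $k_1=k_2=0$ the reactors are isolated.

Our main results are as follows. The stability assertions assume that the delayed feedback is autocatalytic and that the outer regions are stable; see $(H_7)$ and $(H_8)$ below.

1. **A criterion for arbitrary delay distributions** (Theorem 3.2). Stability is decided by the sign of an explicit index, built from the SLEP function of (1.1) and the Fourier transform of $\mu$.

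2. **One delay always destabilizes** (Theorem 3.4). If $F$ depends on $L[u]$ to first order somewhere inside the layer, every fixed discrete delay makes the layer unstable for small $\epsilon$. This needs no sign condition and holds for any number of layers. In the autocatalytic case, stability is lost once and for all at a Hopf point $\tau_H(\epsilon)\sim C\sqrt\epsilon$, with $C$ explicit.

3. **Two delays lead to Diophantine approximation** (Theorem 3.7). Stability depends on whether a point moving along a ray towards $\tau_2/\tau_1$ lies in a rescaled Ford disc. Some $\alpha$ gives stability for all small $\epsilon$ if and only if $\tau_2/\tau_1$ is badly approximable.

4. **Three generic delays, or a density, stabilize** (Theorems 3.8 and 3.9). This holds for every $\alpha>0$, so even the breathing instability of [NM] disappears. For Gamma kernels we find the critical shape parameter, which has order $1/\epsilon$.

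The mechanism is the following. With the inhibitor frozen, the layer is unstable. A delayed term cannot distinguish a static displacement from an oscillation whose period divides all the delays, and the inhibitor cannot follow such an oscillation if it is fast. Critical eigenvalues therefore occur at frequencies up to order $\epsilon^{-1/2}$. Their real parts are determined only at second order in the delayed term.

**Earlier work.** Our splitting along the principal eigenfunction is that of [NF, NM], and the decomposition into two modes follows [TMN, WY1]. The phase relation $\omega\tau\to2\pi$ already appears in [WY1], for cross-delayed coupling, when $k_1\to\infty$ after $\epsilon\to0$. Fadai, Ward and Wei [FWW] treated delayed kinetics for spikes. Sargood, Gaffney and Krause [SGK] found that fixed and distributed delays act almost identically on the onset of Turing patterns; for sharp layers we find the opposite.

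Spectra for one large delay are described in finite dimensions in [LWY]. If a long delay is viewed as an extra space variable [GP], our second result is a temporal counterpart of the instability theorem of Nishiura and Suzuki [NS]. For scalar equations with two delays, Ikeda and Mizuno [IM] related mode selection to continued fractions; see also [GRM]. A Diophantine condition for a neutral equation appears in [JL]. Repeated bifurcations as a small parameter tends to zero are a known feature of the quasi-normal form approach initiated in [K]. These works on delay equations do not concern layered steady states.

Section 2 collects known facts and the hypotheses. Section 3 proves the criterion and its consequences. Section 4 treats the FitzHugh–Nagumo system, and Section 5 contains concluding remarks. The reduction lemma is proved in the Appendix.

## 2. Preliminaries

### 2.1. The non-delayed system

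Set $f(u,v)=F(u,v,u,v)$ and $g(u,v)=G(u,v,u,v)$. We make the usual assumptions [MTH, NF, WY1].

- $(H_1)$ $F$ and $G$ are smooth.
- $(H_2)$ The curve $f=0$ is S-shaped, with branches $h_-(v)<h_0(v)<h_+(v)$.
- $(H_3)$ $J(v)=\int_{h_-(v)}^{h_+(v)}f(s,v)\,ds$ has a zero $v^*$ with $J'(v^*)<0$.
- $(H_4)$ The nullclines cross transversally, at one or three points, and $v_-<v^*<v_+$. Here $v_\pm$ is the level of the equilibrium on $h_\pm$, or of the fold if that branch has no equilibrium.
- $(H_5)$ $f_u<0$ on $\mathcal R_-=\{(h_-(v),v):v_-<v\le v^*\}$ and on $\mathcal R_+=\{(h_+(v),v):v^*\le v<v_+\}$.
- $(H_6)$ On $\mathcal R_\pm$ we have $\pm g>0$, $f_ug_v-f_vg_u>0$ and $g_v\le0$.

Let $W$ be the increasing solution of $W''+f(W,v^*)=0$ with $W(\pm\infty)=h_\pm(v^*)$ and $W(0)=h_0(v^*)$. The operator $A_*=\partial_y^2+f_u(W,v^*)$ is nonpositive on $L^2(\mathbb R)$. Zero is an isolated simple eigenvalue, with eigenfunction $\varphi_*=W'/\|W'\|$.

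We write $\|\cdot\|$ for the $L^2$ norm and $(p,q)=\int pq$ for the bilinear pairing. The dual of $H^1(0,1)$ is denoted by $H^{-1}$.

**Lemma 2.1** ([MTH, NF, NM]; see also [WY1, Section 2 and Appendix]). *There is $d_0$ such that, for $d>d_0$ and small $\epsilon$, system (1.1) has uniformly bounded mono-layer steady states $U^\epsilon$ with the following properties. A superscript $\epsilon$ denotes evaluation at $U^\epsilon$.*

1. *Away from a point $x^*\in(0,1)$, $U^\epsilon$ converges locally uniformly to a function $U^\star$ with values in a compact subset of $\mathcal R_-\cup\mathcal R_+$. For suitable $x_\epsilon\to x^*$, $U^\epsilon(x_\epsilon+\epsilon y)\to(W(y),v^*)$ locally uniformly.*

2. *The largest eigenvalue of $\epsilon^2\partial_x^2+f_u^\epsilon$ is $\epsilon\rho(\epsilon)$, where $\rho(\epsilon)\to\rho>0$. The others are at most $-\nu$, with $\nu>0$ independent of $\epsilon$.*

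3. *The normalized principal eigenfunction $\varphi$ satisfies $\|\varphi\|_{L^1}=O(\sqrt\epsilon)$, and $\sqrt\epsilon\,\varphi(x_\epsilon+\epsilon y)\to\varphi_*(y)$ locally uniformly. For constants $c_1,c_2>0$,*
$$
-f_v^\epsilon\varphi/\sqrt\epsilon\to c_1\delta_{x^*},\qquad g_u^\epsilon\varphi/\sqrt\epsilon\to c_2\delta_{x^*}\qquad\text{in }H^{-1}.
$$

4. *Let $(\gamma_n,\psi_n)_{n\ge0}$ be the normalized eigenpairs of $-d\partial_x^2-(g_v-f_vg_u/f_u)(U^\star)$, so that $0<\gamma_0<\gamma_1<\cdots$. Put*
$$
E_K(\lambda)=\sum_{n\ge0}\frac{c_1c_2\psi_n(x^*)^2}{\gamma_n+2K+\lambda},\qquad
\alpha_0=\sum_{n\ge0}\frac{c_1c_2\psi_n(x^*)^2}{\gamma_n^2}.
$$
*Then $E_0(0)>\rho$.*

The stretched eigenfunctions, extended by zero, also converge in $L^2(\mathbb R)$, since they and their limit have norm one.

For $K\ge0$, the function $E_K$ is bounded on
$$
\Sigma=\{\lambda:\operatorname{Re}\lambda\ge-\gamma_0/2-|\operatorname{Im}\lambda|\}
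$$
and tends to zero at infinity there. It is Lipschitz on $\operatorname{Re}\lambda\ge-\gamma_0/2$.

We fix $d>d_0$ and assume
$$
2k_1+E_{k_2}(0)>\rho. \tag{2.1}
$$
This excludes the Turing instability of the delay-free coupled system [WY2], and it holds for isolated reactors. It is used only to prove stability.

### 2.2. The delayed terms

Let $F_3,F_4,G_3,G_4$ be the partial derivatives with respect to the delayed arguments, evaluated at $(u,v,u,v)$. Put $B_*(y)=F_3(W(y),v^*)$ and

$$
b=(B_*\varphi_*,\varphi_*),\qquad
c=\big((-A_*)^{-1}(B_*-b)\varphi_*,\,(B_*-b)\varphi_*\big). \tag{2.2}
$$

The inverse is taken on $\varphi_*^\perp$. Thus $c\ge0$, with equality exactly when $B_*$ is constant. For $h\in\mathbb C$ set

$$
a_{11}=f_u+hF_3,\quad a_{12}=f_v+hF_4,\quad a_{21}=g_u+hG_3,\quad a_{22}=g_v+hG_4,
$$

and let $V(x,h)$ be the value of $a_{22}-a_{12}a_{21}/a_{11}$ at $U^\star(x)$. The following hypotheses are assumed only where stated.

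- $(H_7)$ *Delayed autocatalysis:* $b>0$, and $F_3^\epsilon\ge0$ for small $\epsilon$.
- $(H_8)$ *Stable outer regions:* $\operatorname{Re}V(x,h)<0$ for $x\ne x^*$ and $|1+h|\le1$.

**Remark 2.2.** If $F_4=G_3=G_4=0$, then $(H_7)$ implies $(H_8)$. Indeed, $\operatorname{Re}a_{11}\le f_u<0$. Where $f_vg_u<0$, this gives $\operatorname{Re}V<g_v\le0$. Elsewhere it gives $\operatorname{Re}V\le g_v-f_vg_u/f_u<0$.

By *the layer* we mean the steady state $(U^\epsilon,U^\epsilon)$ of (1.2). It is *stable* if its linearization has no eigenvalue with $\operatorname{Re}\lambda\ge0$, and *unstable* if there is one with $\operatorname{Re}\lambda>0$. For compactly supported $\mu$, these properties imply nonlinear exponential stability and nonlinear instability, respectively [W].

## 3. The RD system with delayed kinetics

**Step 1 (The two modes).** On a perturbation proportional to $e^{\lambda t}$, the operator $L$ is multiplication by
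$$
\theta(\lambda)=\int e^{-\lambda\tau s}\,d\mu(s).
$$
Put $h=\theta(\lambda)-1$ and $\eta=\epsilon\alpha\lambda$. Adding and subtracting the linearized equations of the two reactors gives two problems of the form

$$
(A+hB-\eta)w+a_{12}z=0,\qquad dz''+(a_{22}-2K-\lambda)z+a_{21}w=0. \tag{3.1}
$$

The $a_{ij}$ are evaluated at $U^\epsilon$, and
$$
A=\epsilon^2\partial_x^2+f_u^\epsilon-2\epsilon k,\qquad B=F_3^\epsilon+\epsilon k_1\iota.
$$
Here $(k,K)=(0,0)$ in the symmetric mode and $(k,K)=(k_1,k_2)$ in the asymmetric mode. The constant $\iota\in\{0,\pm1,-2\}$ depends on the mode and on $L_1,L_2$. A single reactor has only the symmetric mode.

By Lemma 2.1,
$$
r^\epsilon:=\rho(\epsilon)-2k\to r:=\rho-2k,\qquad b^\epsilon:=(B\varphi,\varphi)\to b.
$$

**Step 2 (SLEP reduction at unbounded frequencies).** Regard $h$ and $\lambda$ as independent for the moment. All asymptotic statements refer to sequences with $\epsilon\to0$, and we suppress the index. A sequence $(\epsilon,h,\lambda)$ is

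- of *type I* if $(H_7)$ and $(H_8)$ hold, $|1+h|\le1$ and $\operatorname{Re}\lambda\ge0$;
- of *type II* if $h\to0$, $\eta\to0$ and $\lambda\in\Sigma$.

**Lemma 3.1.** *Along a sequence of either type, for small $\epsilon$, problem (3.1) has a nontrivial solution if and only if*

$$
\mathcal G(h,\lambda):=\epsilon r^\epsilon-\eta+b^\epsilon h+c^\epsilon(h,\lambda)h^2-\epsilon E^\epsilon(h,\lambda)=0. \tag{3.2}
$$

*The functions $c^\epsilon,E^\epsilon$, defined in (6.3), are analytic near $(h,\lambda)$ and real for real arguments. Moreover:*

(a) *$c^\epsilon=O(1)$ and $\epsilon E^\epsilon=O(\epsilon)+o(|h|^2)$.*

(b) *For type II, $c^\epsilon\to c$. If in addition $h=O(\sqrt\epsilon)$, then $E^\epsilon=E_K(\lambda)+o(1)$.*

(c) *For type I, $\mathcal G=0$ implies $|\operatorname{Re}h|+\operatorname{Re}\eta=O(\epsilon)$ and $|h|+|\eta|=O(\sqrt\epsilon)$.*

The proof is in the Appendix. Since the sequences are arbitrary, the estimates are uniform on any family of sets from which every selection is of type I or II.

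**Step 3 (The index).** Suppose $b>0$, and define

$$
t_s=\tau s+\frac{\epsilon\alpha}{b},\qquad
\hat\tau=\tau+\frac{\epsilon\alpha}{b},\qquad
\beta=\frac{\alpha^2(b+2c)}{2b^2},
$$

$$
\mathcal C(\omega)=\int(1-\cos\omega t_s)\,d\mu(s),\qquad
\mathcal S(\omega)=\int\sin\omega t_s\,d\mu(s).
$$

A *resonance* is a number $\omega>0$ with $\mathcal S(\omega)=0$. For each mode put

$$
\Lambda_{k,K}(\omega)=\rho-2k-\operatorname{Re}E_K(i\omega)-\beta\epsilon\omega^2-\frac b\epsilon\,\mathcal C(\omega). \tag{3.3}
$$

Let $\Lambda(\omega)$ be the maximum of (3.3) over the modes, and let $\Phi(\omega)$ be the maximum of $\rho-2k-\operatorname{Re}E_K(i\omega)$. Then $\Phi<\rho$, and $\Phi(\omega)\to\rho$ as $\omega\to\infty$. The index is

$$
\mathcal J(\epsilon,\tau,\mu)=\sup\{\Lambda(\omega):\omega\text{ is a resonance}\},\qquad \sup\emptyset=-\infty.
$$

### 3.1. The stability criterion

Let $\mathcal P_M$ be the set of probability measures on $[0,\infty)$ with mean one and $\int e^{s/M}d\mu\le2$.

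**Theorem 3.2.** *Suppose $b>0$, and fix $\alpha,M,\delta>0$. There is $\epsilon_1>0$ such that the following hold for all $\epsilon<\epsilon_1$, all $\tau>0$ and all $\mu\in\mathcal P_M$.*

1. *If $\mathcal J\ge\delta$, the layer is unstable.*
2. *Assume $(H_7)$, $(H_8)$ and $\alpha+b\tau/\epsilon\ge\alpha_0+\delta$. If $\mathcal J\le-\delta$, the layer is stable.*

For fixed $\tau$, the condition on $\alpha$ holds automatically when $\epsilon$ is small.

In the proof, $\tau$ and $\mu\in\mathcal P_M$ may vary with $\epsilon$. Call a sequence $\omega>0$ *nearly resonant* if

$$
\epsilon\omega^2=O(1),\qquad \mathcal C(\omega)=O(\epsilon),\qquad \liminf\omega\hat\tau>0.
$$

For such a sequence,
$$
\sqrt\epsilon=O(\hat\tau). \tag{3.4}
$$

Since $t_s/\hat\tau\le\max(1,s)$, the variable $t_s/\hat\tau$ has a uniformly bounded exponential moment. The inequality $\sin x\ge x-x^2$ for $x\ge0$ then bounds $\omega\hat\tau$ away from zero at all resonances. Hence **every sequence of resonances on which $\Lambda$ is bounded below is nearly resonant.**

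Set
$$
\Theta(\lambda)=\int e^{-\lambda t_s}d\mu=(1+h)e^{-\eta/b},
$$
so that $\Theta(i\omega)=1-\mathcal C(\omega)-i\mathcal S(\omega)$.

**Lemma 3.3.** *Let $\omega$ be nearly resonant.*

1. *Uniformly for complex $\zeta$ with $|\zeta|\hat\tau\le\sqrt\epsilon$,*
$$
\Theta(i\omega+\zeta)=\Theta(i\omega)-\zeta\hat\tau\,(1+O(\sqrt\epsilon)). \tag{3.5}
$$

2. *If $\mathcal S(\omega)=o(\sqrt\epsilon)$, there is a resonance $\omega'$ with $|\omega'-\omega|\hat\tau=o(\sqrt\epsilon)$ and $\Lambda_{k,K}(\omega')=\Lambda_{k,K}(\omega)+o(1)$.*

3. *If $\lambda=\sigma+i\omega$ is an eigenvalue of the mode $(k,K)$ and $\sigma\hat\tau=o(\sqrt\epsilon)$, then $\mathcal S(\omega)=o(\sqrt\epsilon)$ and*
$$
\sigma=\frac{\epsilon}{b\hat\tau}\big(\Lambda_{k,K}(\omega)+o(1)\big). \tag{3.6}
$$

*Proof.* 1. We have $\int|1-e^{-i\omega t_s}|^2d\mu=2\mathcal C(\omega)=O(\epsilon)$. The Cauchy–Schwarz inequality and the moment bound give
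$$
\Theta(i\omega)=1+O(\sqrt\epsilon),\qquad \Theta'(i\omega+\zeta)=-\hat\tau(1+O(\sqrt\epsilon)).
$$
Integrating the second estimate proves (3.5).

2. Take $\zeta=i(\omega'-\omega)$ in (3.5). The imaginary part and the intermediate value theorem give a resonance $\omega'$ at the stated distance. The real part gives $\mathcal C(\omega')=\mathcal C(\omega)+o(\epsilon)$. By (3.4), $\omega'-\omega=o(1)$, so the other terms of (3.3) also change by $o(1)$.

3. By (3.4), $\sigma=o(1)$. Hence $\eta=O(\sqrt\epsilon)$ and $h=\Theta(\lambda)e^{\eta/b}-1=O(\sqrt\epsilon)$. The sequence is of type II, and Lemma 3.1(b) gives
$$
b^\epsilon h=\eta-\epsilon\big(r-E_K(i\omega)\big)-ch^2+o(\epsilon).
$$
In particular, $h=\eta/b+o(\sqrt\epsilon)$. Substitute these relations and $\eta^2=-\epsilon^2\alpha^2\omega^2+o(\epsilon)$ into
$$
\Theta(\lambda)-1=h-\frac\eta b-\frac{h\eta}b+\frac{\eta^2}{2b^2}+o(\epsilon).
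$$
The result is
$$
\Theta(\lambda)-1=\eta\Big(\frac1{b^\epsilon}-\frac1b\Big)-\frac\epsilon b\big(r-E_K(i\omega)-\beta\epsilon\omega^2\big)+o(\epsilon). \tag{3.7}
$$
The right side is $o(\sqrt\epsilon)$, so (3.5) with $\zeta=\sigma$ gives $\mathcal S(\omega)=o(\sqrt\epsilon)$. Because $b^\epsilon$ is real, the first term on the right has real part $o(\epsilon)$. The real parts of (3.5) and (3.7) now yield
$$
\mathcal C(\omega)+\sigma\hat\tau(1+o(1))=\frac\epsilon b\big(r-\operatorname{Re}E_K(i\omega)-\beta\epsilon\omega^2\big)+o(\epsilon).
$$
This is (3.6). ∎

*Proof of Theorem 3.2.* It suffices to rule out a sequence of counterexamples with $\epsilon\to0$. We may assume that the relevant mode is fixed along it.

*Instability.* Choose a resonance $\omega$ with $\Lambda_{k,K}(\omega)\ge\delta/2$. It is nearly resonant. Take any $\vartheta\to0$ with $\vartheta^2\ge\sqrt\epsilon+|b^\epsilon-b|$, and consider the disc
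$$
\lambda=i\omega+\zeta,\qquad|\zeta|\hat\tau\le\vartheta\sqrt\epsilon. \tag{3.8}
$$
On this disc $\zeta=o(1)$ and $\eta=O(\sqrt\epsilon)$. By (3.5),
$$
h=-\zeta\hat\tau+\eta/b+O(\epsilon).
$$
Lemma 3.1 therefore applies on the whole disc, and gives
$$
\mathcal G(\theta(\lambda)-1,\lambda)=-b^\epsilon\zeta\hat\tau+O(\vartheta^2\sqrt\epsilon).
$$
By Rouché's theorem, the disc contains exactly one zero, and this zero is simple. The estimates in the proof of Lemma 3.3(2) show that its imaginary part is nearly resonant, and that $\Lambda_{k,K}$ is at least $\delta/2-o(1)$ there. By (3.6), its real part is positive.

*Stability.* Suppose that $\lambda=\sigma+i\omega$ is an eigenvalue with $\sigma\ge0$. We may take $\omega\ge0$. The sequence is of type I, so Lemma 3.1(c) gives $\sigma=O(1)$, $\epsilon\omega^2=O(1)$, and
$$
1-\int e^{-\sigma\tau s}d\mu\le1-|\theta(\lambda)|=O(\epsilon).
$$
The function $x\mapsto1-\int e^{-xs}d\mu$ is increasing and is at least $x-Cx^2$. It follows that $\sigma\tau=O(\epsilon)$, and hence $\sigma\hat\tau=O(\epsilon)$.

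Lemma 3.1(c) also gives $\operatorname{Re}\Theta(\lambda)=1+O(\epsilon)$. Since $|\Theta(\lambda)-\Theta(i\omega)|\le\sigma\hat\tau$, we obtain $\mathcal C(\omega)=O(\epsilon)$. After passing to a subsequence, there are two cases.

If $\liminf\omega\hat\tau>0$, then $\omega$ is nearly resonant. Parts 3 and 2 of Lemma 3.3 give a resonance $\omega'$ with
$$
|\lambda-i\omega'|\hat\tau=o(\sqrt\epsilon),\qquad\Lambda_{k,K}(\omega')\ge-o(1). \tag{3.9}
$$
This contradicts $\mathcal J\le-\delta$.

If $\omega\hat\tau\to0$, then $h=-\lambda\tau(1+o(1))$. The series for $E_K$ shows that $E_K(0)-E_K(\lambda)=\lambda e(\lambda)$ with $|e(\lambda)|\le\alpha_0$. The sequence is also of type II, so (3.2) becomes
$$
r-E_K(0)+o(1)=\lambda\big[(\alpha+b\tau/\epsilon)(1+o(1))-e(\lambda)\big].
$$
The left side tends to a negative number, by Lemma 2.1(4) and (2.1). The argument of the bracket stays in a compact subinterval of $(-\pi/2,\pi/2)$. Thus $\operatorname{Re}\lambda<0$, a contradiction. ∎

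### 3.2. One discrete delay

**Theorem 3.4.**

1. *(Instability.) Suppose $B_*\not\equiv0$, and fix $\alpha,\tau>0$ and $\mu$. If $\mu$ is concentrated on the multiples of some $s_0>0$, the layer is unstable for all small $\epsilon$. This includes a single delay and commensurate delays. If $b\le0$, the same conclusion holds for every $\mu$.*

2. *(The critical delay.) Let $L[u]=u(\cdot,t-\tau)$. Assume $(H_7)$, $(H_8)$ and $\alpha>\alpha_0$. Consider a single reactor, or two reactors with $k_1>0$. For small $\epsilon$ there is*
$$
\tau_H(\epsilon)=(1+o(1))\,\frac{\pi\alpha}{b}\sqrt{\frac{2(b+2c)\,\epsilon}{\rho}} \tag{3.10}
$$
*such that the layer is stable for every $\tau<\tau_H(\epsilon)$ and unstable for every $\tau>\tau_H(\epsilon)$. At $\tau_H(\epsilon)$ a Hopf bifurcation produces breathers, which are in phase in the coupled case.*

*Proof.* 1. First let $b>0$. Fix $\omega=2\pi j/(\tau s_0)$, with the integer $j$ so large that $\Phi(\omega)>0$. Then $\Theta(i\omega)=e^{-i\epsilon\alpha\omega/b}$, so $\mathcal C(\omega)=O(\epsilon^2)$ and $\mathcal S(\omega)=O(\epsilon)$. Lemma 3.3(2) gives $\liminf\mathcal J\ge\Phi(\omega)>0$, and Theorem 3.2 applies.

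Now let $b\le0$. Then either $b<0$, or $b=0<c$. In the symmetric mode, consider the real continuous function $\mathcal G(\theta(\lambda)-1,\lambda)$ on $[0,\vartheta]$, where $\vartheta^2=\sqrt\epsilon+|b^\epsilon-b|$. At $\lambda=0$ its value is
$$
\epsilon\big(\rho-E_0(0)+o(1)\big)<0.
$$
At $\lambda=\vartheta$ we have $h\sim-\tau\vartheta$, and its value is $bh+ch^2+o(h^2)>0$. Hence there is a positive eigenvalue.

2. Put $\omega^0=\sqrt{\rho/(\beta\epsilon)}$ and $\tau^0=2\pi/\omega^0$. Then $\tau^0$ is the leading term in (3.10). The resonances are $\omega=j\pi/\hat\tau$. For odd $j$ we have $\mathcal C=2$. For even $j$,
$$
\Lambda(\omega)=\Phi(\omega)-\rho\,(\omega/\omega^0)^2.
$$

Fix $\kappa\in(0,1)$. For $\tau\le(1-\kappa)\tau^0$, the index is negative and bounded away from zero. For $\tau\ge(1+\kappa)\tau^0$, some multiple of $2\pi/\hat\tau$ lies between $\omega^0/(2+2\kappa)$ and $\omega^0/(1+\kappa)$, so the index is positive and bounded away from zero. By Theorem 3.2, only an interval of delays $\tau=(1+o(1))\tau^0$ remains. The layer is stable at its left end and unstable at its right end.

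In this interval, every eigenvalue in the closed first quadrant satisfies (3.9). This forces $\omega'=2\pi/\hat\tau$ and the symmetric mode. By the Rouché argument on (3.8), there is at most one such eigenvalue, and it is simple.

Next we determine the crossing direction. Write $h=\sqrt\epsilon H$ and $\lambda=Z/\sqrt\epsilon$. By Lemma 3.1(b),
$$
\epsilon^{-1}(\mathcal G-b^\epsilon h+\epsilon\alpha\lambda)\to\rho+cH^2
$$
locally uniformly for $H\in\mathbb C$ and $\operatorname{Im}Z>|\operatorname{Re}Z|$. Cauchy's estimates give
$$
\mathcal G_h=b^\epsilon+2ch+o(\sqrt\epsilon),\qquad\mathcal G_\lambda=-\epsilon\alpha+o(\epsilon^{3/2}).
$$
At an eigenvalue $\lambda=i\omega$ we have $h=i\epsilon\alpha\omega/b+o(\sqrt\epsilon)$. Differentiating $\mathcal G(e^{-\lambda\tau}-1,\lambda)=0$ yields
$$
\operatorname{Re}\Big(\frac{d\lambda}{d\tau}\Big)^{-1}
=\frac1\omega\operatorname{Im}\frac{\mathcal G_\lambda}{(1+h)\mathcal G_h}
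=\frac{\epsilon^2\alpha^2(b+2c)}{b^3}(1+o(1))>0.
$$

Let $\tau_H(\epsilon)$ be the first delay at which the closed quadrant contains an eigenvalue. That eigenvalue lies on the imaginary axis and crosses it transversally. It cannot return within the interval, since every crossing is from left to right.

The elimination in the Appendix is an analytic equivalence, so a simple zero of (3.2) is an algebraically simple eigenvalue. There are no imaginary eigenvalues besides this pair. The Hopf theorem [W, Chapter 6], applied on the invariant subspace $u_1=u_2$, $v_1=v_2$, gives the breathers. ∎

**Remark 3.5.** Part 1 also holds for the steady states with $N$ layers, for every fixed $N$. They are obtained by even reflection of a mono-layer on $(0,1/N)$, and unstable eigenfunctions reflect with them. Rescaling that interval gives (1.2) with $(\epsilon,\alpha,d,k_1)$ replaced by $(N\epsilon,\alpha/N,N^2d,k_1/N)$.

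### 3.3. Several discrete delays

In this subsection we assume $(H_7)$ and $(H_8)$, and take
$$
L[u]=\sum_{j=1}^mp_j\,u(\cdot,t-\tau_j),\qquad p_j,\tau_j>0,\quad\sum p_j=1,\quad\tau=\sum p_j\tau_j.
$$
The delays are fixed, and at least one of the ratios $\xi_j=\tau_j/\tau_1$ is irrational. For $\mathbf n\in\mathbb Z^m$ set
$$
X=\sqrt\epsilon\,n_1,\qquad Y_j=\frac{n_j-\xi_jn_1}{\sqrt\epsilon},\qquad\bar Y=\sum p_jY_j,
$$
so that $Y_1=0$. Define

$$
Q=\frac{4\pi^2\beta}{\tau_1^2}X^2+2\pi^2b\sum_jp_j\Big(\frac{\alpha(\tau-\tau_j)}{b\tau\tau_1}X+\frac{\tau_j}\tau\bar Y-Y_j\Big)^2. \tag{3.11}
$$

This form is positive definite in $(X,Y_2,\dots,Y_m)$. Indeed, $Q=0$ gives $X=0$, then $\bar Y=0$ from $j=1$, and then $Y_j=0$ for all $j$. Let $N(\epsilon)$ be the minimum of $Q$ over $\mathbf n\ne0$.

**Lemma 3.6.** *For every $C>0$, as $\epsilon\to0$,*
$$
\max\{\mathcal J,-C\}-\max\{\rho-N(\epsilon),-C\}\to0.
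$$

*Proof.* Every nearly resonant sequence tends to infinity. Otherwise a limit point $\omega>0$ would satisfy $\omega\tau_j\in2\pi\mathbb Z$ for all $j$. Thus $\Phi(\omega)\to\rho$ along such sequences.

Put $\hat\tau_j=\tau_j+\epsilon\alpha/b$ and
$$
\omega_{\mathbf n}=\frac{2\pi}{\hat\tau}\sum p_jn_j,\qquad
e_j=\omega_{\mathbf n}\hat\tau_j-2\pi n_j,\qquad
Q_\epsilon(\mathbf n)=\beta\epsilon\omega_{\mathbf n}^2+\frac b{2\epsilon}\sum p_je_j^2.
$$
Then $\sum p_je_j=0$. Direct substitution gives
$$
\sqrt\epsilon\,\omega_{\mathbf n}=\frac{2\pi}{\hat\tau}\Big(\frac\tau{\tau_1}X+\epsilon\bar Y\Big),\qquad
\frac{e_j}{2\pi\sqrt\epsilon}=\frac{\alpha(\tau-\tau_j)}{b\hat\tau\tau_1}X+\frac{\hat\tau_j}{\hat\tau}\bar Y-Y_j.
$$
Hence $Q_\epsilon=(1+o(1))Q$, uniformly in $\mathbf n$.

Let $\omega$ be a sequence of resonances with $\Lambda(\omega)$ bounded below, and let $n_j$ be the integer nearest to $\omega\hat\tau_j/2\pi$. From $\mathcal C(\omega)=O(\epsilon)$ we get $\omega\hat\tau_j-2\pi n_j=O(\sqrt\epsilon)$, and in particular $\mathbf n\ne0$. From $\mathcal S(\omega)=0$ we then get $\omega-\omega_{\mathbf n}=O(\epsilon^{3/2})$. Therefore
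$$
\Lambda(\omega)=\rho-Q_\epsilon(\mathbf n)+o(1).
$$

Conversely, let $\mathbf n\ne0$ and $Q_\epsilon(\mathbf n)=O(1)$. Then $e_j=O(\sqrt\epsilon)$. After changing the sign of $\mathbf n$ if necessary, $\omega_{\mathbf n}$ is nearly resonant and $\mathcal S(\omega_{\mathbf n})=O(\epsilon^{3/2})$. Lemma 3.3(2) gives a resonance at which $\Lambda=\rho-Q_\epsilon(\mathbf n)+o(1)$. ∎

Now let $m=2$ and $\xi=\tau_2/\tau_1$. For $\operatorname{Im}Z>0$ put
$$
\ell(Z)=\min_{\mathbf n\in\mathbb Z^2\setminus\{0\}}\frac{|n_2-n_1Z|^2}{\operatorname{Im}Z}.
$$
This function is invariant under $SL_2(\mathbb Z)$ and equals $1/\operatorname{Im}Z$ on the standard fundamental domain. In particular, $\ell\le2/\sqrt3$.

The set $\{\ell<a\}$ is the union of the half-plane $\operatorname{Im}Z>1/a$ and the open discs of diameter $a/n_1^2$ tangent to the real axis at the reduced fractions $n_2/n_1$. For $a=1$ these are the Ford discs, which are pairwise disjoint. Define

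$$
\alpha_*=\frac{\rho\,\tau}{2\pi^2\sqrt{p_1p_2(1+2c/b)}},\qquad
\varpi=\frac{\alpha}{b\tau_1^2}\Big(\tau_1-\tau_2+i\tau\sqrt{\frac{1+2c/b}{p_1p_2}}\Big).
$$

Recall that $\xi$ is *badly approximable* if $\inf_{n\ge1}n\operatorname{dist}(n\xi,\mathbb Z)>0$. Such numbers form a null set containing all quadratic irrationals.

**Theorem 3.7 (Two delays).** *Let $\xi$ be irrational. As $\epsilon\to0$,*
$$
\mathcal J=\rho\Big(1-\frac{\alpha}{\alpha_*}\,\ell(\xi+\epsilon\varpi)\Big)+o(1). \tag{3.12}
$$
*There are thresholds $\frac{\sqrt3}2\alpha_*\le\alpha_1\le\alpha_*<\alpha_2\le\infty$ with the following properties.*

1. *If $\alpha<\alpha_1$, the layer is unstable for all small $\epsilon$.*
2. *If $\alpha_1<\alpha<\alpha_2$, intervals of stability and intervals of instability both accumulate at $\epsilon=0$.*
3. *If $\alpha>\alpha_2$, the layer is stable for all small $\epsilon$.*
4. *$\alpha_2<\infty$ if and only if $\xi$ is badly approximable.*
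5. *For almost every $\xi$ and every $\alpha\ge\alpha_*$, the unstable values of $\epsilon$ have density $3\alpha_*/(\pi\alpha)$ in the variable $\log(1/\epsilon)$. The stable values have the complementary density.*

*Proof.* For $m=2$ and $Y=Y_2$, formula (3.11) reads
$$
Q=\frac{4\pi^2\beta}{\tau_1^2}X^2+\frac{2\pi^2bp_1p_2}{\tau^2}\Big(\tau_1Y+\frac\alpha b(\xi-1)X\Big)^2
=\frac{\rho\alpha}{\alpha_*}\,\frac{|Y-\varpi X|^2}{\operatorname{Im}\varpi}.
$$
Since $\sqrt\epsilon\,(Y-\varpi X)=n_2-n_1(\xi+\epsilon\varpi)$, we obtain $N(\epsilon)=(\rho\alpha/\alpha_*)\,\ell(\xi+\epsilon\varpi)$. This is bounded, so Lemma 3.6 proves (3.12).

Let $\ell_+$ and $\ell_-$ be the upper and lower limits of $\ell(\xi+\epsilon\varpi)$ as $\epsilon\to0$. They do not depend on $\alpha$, which only reparametrizes the ray. Set $\alpha_1=\alpha_*/\ell_+$ and $\alpha_2=\alpha_*/\ell_-$. Statements 1–3 follow from Theorem 3.2 and the continuity of $\ell$.

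The irrational point $\xi$ lies in the closure of no Ford disc. By connectedness, no terminal segment of the ray is contained in $\{\ell<1\}$. Thus $1\le\ell_+\le2/\sqrt3$, which gives the bounds on $\alpha_1$.

To compute $\ell_-$, put $\kappa=\tan(\tfrac12\arg\varpi)$ and $P=n_1(n_2-n_1\xi)$, with $n_1\ge1$. Then
$$
\min_{\epsilon>0}\frac{|n_2-n_1(\xi+\epsilon\varpi)|^2}{\epsilon\operatorname{Im}\varpi}
=\frac{2(|P||\varpi|-P\operatorname{Re}\varpi)}{\operatorname{Im}\varpi}
=2\max\{\kappa P,-P/\kappa\}.
$$
The minimum is attained at $\epsilon=|P|/(n_1^2|\varpi|)$, which tends to zero if $P$ is bounded and $n_1\to\infty$. Conversely, the vectors realizing $\ell(\xi+\epsilon\varpi)$ satisfy $|n_1|\to\infty$ as $\epsilon\to0$, because $\xi$ is irrational. Hence
$$
\ell_-=2\liminf_{n_1\to\infty}\ \min_{n_2}\ \max\{\kappa P,-P/\kappa\}. \tag{3.13}
$$
This proves statement 4.

Segre's theorem [Se] states that, for irrational $\xi$ and any $a\ge0$, infinitely many fractions satisfy $-a<P\sqrt{1+4a}<1$. Taking $a=\kappa^2$ gives $\ell_-\le2\kappa/\sqrt{1+4\kappa^2}<1$. Thus $\alpha_2>\alpha_*$.

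Finally, the points $(X,Y)$ form a lattice of covolume one. For almost every $\xi$, these lattices, parametrized by $\log(1/\epsilon)$, equidistribute in $SL_2(\mathbb R)/SL_2(\mathbb Z)$ with respect to Haar measure (see, for example, [KSW]). The form $|Y-\varpi X|^2/\operatorname{Im}\varpi$ has determinant one. Its lattice minimum is therefore distributed as $\ell$ is under normalized hyperbolic area.

This distribution has no atoms. The fundamental domain has area $\pi/3$, and for $a\le1$ its part $\{\ell<a\}$ has area $a$. Apply Theorem 3.2 on the sets $\{\ell<\alpha_*/\alpha-\delta\}$ and $\{\ell>\alpha_*/\alpha+\delta\}$, and let $\delta\to0$. This gives statement 5. ∎

**Theorem 3.8 (Three or more delays).** *Let $m\ge3$ and $\alpha>0$, and put*
$$
\mathfrak d=\liminf_{n\to\infty}\ n\max_j\operatorname{dist}(n\xi_j,\mathbb Z).
$$

1. *If $\mathfrak d=\infty$, the layer is stable for all small $\epsilon$. This is the case for almost every $(\tau_1,\dots,\tau_m)$. It is also the case whenever $1,\xi_2,\xi_3$ are algebraic and linearly independent over $\mathbb Q$.*
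2. *If $\mathfrak d=0$, the layer is unstable along a sequence $\epsilon\to0$. This is the case for a residual set of delays.*

*Proof.* Suppose that $N(\epsilon)$ is bounded along a sequence. The minimizing vectors then satisfy
$$
|n_1|\to\infty,\qquad n_1=O(\epsilon^{-1/2}),\qquad n_j-\xi_jn_1=O(\sqrt\epsilon).
$$
Hence $\mathfrak d<\infty$. So $\mathfrak d=\infty$ implies $\mathcal J\to-\infty$, and the layer is stable.

For fixed $C$ and $n$, the vectors $(\xi_2,\dots,\xi_m)$ modulo $1$ with $\max_j\operatorname{dist}(n\xi_j,\mathbb Z)\le C/n$ have measure at most $(2C/n)^{m-1}$. This is summable in $n$. By the Borel–Cantelli lemma, $\mathfrak d=\infty$ almost everywhere.

In the algebraic case, Schmidt's theorem [Sc] gives $\operatorname{dist}(n\xi_2,\mathbb Z)\operatorname{dist}(n\xi_3,\mathbb Z)\ge n^{-3/2}$ for all large $n$. Again $\mathfrak d=\infty$.

If $\mathfrak d=0$, choose $n_1\to\infty$ such that $D=\max_j\operatorname{dist}(n_1\xi_j,\mathbb Z)$ satisfies $n_1D\to0$. Take $\epsilon=D/n_1$. Then $N(\epsilon)=O(n_1D)\to0$, so $\mathcal J\to\rho$. The set $\{\mathfrak d=0\}$ is a $G_\delta$ containing all rational vectors, and is therefore residual. ∎

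### 3.4. Distributed delays

**Theorem 3.9.** *Assume $(H_7)$ and $(H_8)$, and fix $\alpha>0$.*

1. *Suppose that $\mu$ is fixed and has a nonzero absolutely continuous part, and let $\delta>0$. For small $\epsilon$, the layer is stable for all $\tau$ with $\alpha+b\tau/\epsilon\ge\alpha_0+\delta$. In particular, if $\alpha>\alpha_0$, it is stable for all $\tau>0$ simultaneously.*

2. *Fix $\tau$, and let $\mu$ be the Gamma distribution with mean one and shape parameter $n=n(\epsilon)\ge1$. Put*
$$
n_*=\min\Big\{\frac{2\pi^2b\,j^2}{\Phi(2\pi j/\tau)}:\ j=1,2,\dots,\ \ \Phi(2\pi j/\tau)>0\Big\}.
$$
*For small $\epsilon$, the layer is stable if $\limsup\epsilon n<n_*$ and unstable if $\liminf\epsilon n>n_*$.*

*Proof.* 1. Suppose that a nearly resonant sequence exists, with $\tau$ allowed to vary. By (3.4), $\tau/\hat\tau\to1$, so $\omega\tau\ge x_0$ for some $x_0>0$. The absolutely continuous part of $\mu$ and the Riemann–Lebesgue lemma give
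$$
\sup_{x\ge x_0}\Big|\int e^{-ixs}d\mu(s)\Big|<1.
$$
This contradicts $\mathcal C(\omega)\to0$. Hence $\mathcal J\to-\infty$ uniformly in $\tau$, and Theorem 3.2 applies.

2. All these measures belong to $\mathcal P_2$. With $x=\omega\tau$,
$$
\Theta(i\omega)=(1+ix/n)^{-n}e^{-i\epsilon\alpha\omega/b}.
$$

Let $\limsup\epsilon n<n_*$, and suppose that a sequence of resonances has $\Lambda\ge-o(1)$. From $|\Theta|=1-O(\epsilon)$ we get $x^2=O(\epsilon n)$. Thus $x$ and $\epsilon n$ are bounded above and away from zero. Since $\Theta=1-\mathcal C>0$ and its phase is $-x+o(1)$, a subsequence has $x\to2\pi j$ with $j\ge1$. Moreover, $\mathcal C=1-|\Theta|\sim x^2/(2n)$. Therefore
$$
\Lambda(\omega)=\Phi(2\pi j/\tau)-\frac{2\pi^2b\,j^2}{\epsilon n}+o(1). \tag{3.14}
$$
The upper limit of (3.14) is negative, a contradiction. Hence $\limsup\mathcal J<0$.

If $\liminf\epsilon n>n_*$, take $j$ attaining $n_*$. The function $n\arctan(x/n)+\epsilon\alpha\omega/b$ equals $2\pi j$ at some $x=2\pi j+o(1)$. Formula (3.14) holds at this resonance, so $\liminf\mathcal J>0$. Theorem 3.2 gives both conclusions. ∎

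## 4. Application to the FitzHugh–Nagumo system

Take the kinetics used in [WY1, Section 4] and delay the autocatalytic term:
$$
\alpha u_t=\epsilon u_{xx}+\epsilon^{-1}\big(L[u]-u^3-v\big),\qquad v_t=dv_{xx}+u-8v.
$$
Here $F_3\equiv1$, so $b=1$ and $c=0$. Hypothesis $(H_8)$ follows from Remark 2.2.

One may also delay the cross terms, replacing $v$ by $L[v]$ in the first equation and $u$ by $L[u]$ in the second. Then $V=-8+\theta^2/(\theta-3u^2)$ with $\theta=1+h$. Since $u^2>7/8$ on $\mathcal R_\pm$, hypothesis $(H_8)$ still holds.

In both cases we obtain the following for small $\epsilon$.

| Delay | Conclusion |
|---|---|
| One delay, $\alpha>\alpha_0$ | Stable exactly for $\tau<\tau_H(\epsilon)\sim\pi\alpha\sqrt{2\epsilon/\rho}$ |
| Fixed delays in the ratio $2:3$ | Unstable for every $\alpha$ |
| Ratio $1:\sqrt2$ | Stable for $\alpha>\alpha_2$, where $\alpha_2<\infty$ |
| Ratio $1:e$, equal weights | Infinitely many stability switches as $\epsilon\to0$, for every $\alpha>\rho\tau/\pi^2$ |
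| Ratio $1:\sqrt2:\sqrt3$ | Stable for every $\alpha$ |
| A fixed Gamma kernel | Stable for every $\alpha$ |

The fourth row uses the fact that $e$ has unbounded partial quotients, and so is not badly approximable.

## 5. Concluding remarks

1. A discrete delay is not a faithful substitute for a narrow distribution when a pattern has sharp layers. For Gamma kernels, the verdict changes when the ratio of standard deviation to mean passes $\sqrt{\epsilon/n_*}$.

2. Theorem 3.2 does not decide the borderline case $\mathcal J\to0$, and we prove its stability part only for mono-layers under $(H_7)$ and $(H_8)$. Kinetics with $B_*\equiv0$ have a different scaling and are not treated.

3. We have not determined the direction of the Hopf bifurcation in Theorem 3.4, or the attractor beyond it. It also remains open which patterns survive a single delay when the number of layers grows as $\epsilon\to0$.

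## 6. Appendix: proof of Lemma 3.1

It suffices to prove each assertion along a subsequence of an arbitrary sequence. We may therefore assume that $h\to h_*$, and that each of $\lambda$ and $\eta$ either converges or tends to infinity. Let $\Pi$ be the orthogonal projection onto $\varphi^\perp$.

**The activator resolvent.** For either type and $w\perp\varphi$,
$$
\operatorname{Re}\big((\eta-A-hB)w,\bar w\big)\ge(\nu-o(1))\|w\|^2.
$$
For type I this uses $\operatorname{Re}h\le0$ and $B\ge-C\epsilon$. Hence
$$
R=\big(\Pi(\eta-A-hB)|_{\varphi^\perp}\big)^{-1}\Pi
$$
exists and has norm at most $2/\nu$. It is symmetric for the bilinear pairing.

We claim that $R$ converges strongly in $L^2$. If $|\eta|\to\infty$, then $\operatorname{Re}\eta\ge0$, and the self-adjointness of $A$ gives $\|R\|\le(|\eta|-C)^{-1}\to0$.

If $\eta\to\eta_*$, put $D=\eta_*-a_{11}(U^\star,h_*)$. This function is bounded, and its real part is bounded below by a positive constant. For $q\in C_c^\infty((0,1)\setminus\{x^*\})$,
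$$
\Pi q=R(\eta-A-hB)q+h(q,\varphi)RB\varphi.
$$
Since $(q,\varphi)\to0$ and $(\eta-A-hB)q\to Dq$, we get $R(Dq)\to q$. The functions $Dq$ are dense in $L^2$. Thus $R$ converges strongly to multiplication by $1/D$.

For $a=a_{12}$ or $a_{21}$ and any $q\in L^2$, we have $(aRB\varphi,q)=(B\varphi,Raq)$. This tends to zero, because $B\varphi\rightharpoonup0$ and $Raq$ converges strongly. The embedding $L^2\subset H^{-1}$ is compact, so
$$
\|aRB\varphi\|_{H^{-1}}\to0. \tag{6.1}
$$

**The inhibitor resolvent.** The operator
$$
T=-d\partial_x^2+\lambda+2K-a_{22}-a_{21}Ra_{12}:H^1\to H^{-1}
$$
is Fredholm of index zero. The real and imaginary parts of $(Tz,\bar z)$ give
$$
d\|z'\|^2+\big(\operatorname{Re}\lambda+2|\operatorname{Im}\lambda|-C\big)\|z\|^2\le3\|Tz\|_{H^{-1}}\|z\|_{H^1}. \tag{6.2}
$$

If $|\lambda|\to\infty$ in $\Sigma$, the coefficient of $\|z\|^2$ tends to infinity. Then $T^{-1}$ is uniformly bounded, and its norm from $H^{-1}$ to $L^2$ tends to zero.

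If $\lambda\to\lambda_*$, then $\eta_*=0$. Whenever $z\rightharpoonup z_*$ in $H^1$, the strong convergence of $R$ gives $Tz\rightharpoonup T_*z_*$, where
$$
T_*=-d\partial_x^2+\lambda_*+2K-V(\cdot,h_*).
$$
This operator is injective. For type I, take the real part of $(T_*z_*,\bar z_*)$ and use $(H_8)$. For type II, use $h_*=0$ and $\lambda_*+2K\ne-\gamma_n$.

If $\|z\|_{H^1}=1$ and $Tz\to0$, then (6.2) bounds $\|z\|$ from below. A weak limit would be a nonzero element of $\ker T_*$. Hence $T^{-1}$ is uniformly bounded in this case too.

**The scalar equation.** Put $\chi=\varphi+hRB\varphi$, and define
$$
c^\epsilon=(RB\varphi,B\varphi),\qquad
E^\epsilon=-\epsilon^{-1}\big(T^{-1}a_{21}\chi,\ a_{12}\chi\big). \tag{6.3}
$$
These functions are analytic wherever $R$ and $T^{-1}$ exist, and real for real arguments. We have
$$
(A+hB-\eta)\chi=\mathfrak m\varphi,\qquad\mathfrak m=\epsilon r^\epsilon-\eta+b^\epsilon h+c^\epsilon h^2. \tag{6.4}
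$$

Write $w_0=(w,\varphi)$. The projection of the first equation of (3.1) onto $\varphi^\perp$ is equivalent to $w=w_0\chi+Ra_{12}z$. The remaining equations become
$$
w_0\mathfrak m+(z,a_{12}\chi)=0,\qquad Tz=w_0a_{21}\chi.
$$
They have a nontrivial solution exactly when $\mathfrak m=\epsilon E^\epsilon$. This is (3.2).

**Proof of (a).** The bound on $c^\epsilon$ follows from the bound on $R$. By (6.1) and $\|\varphi\|_{L^1}=O(\sqrt\epsilon)$, both $a_{12}\chi$ and $a_{21}\chi$ have $H^{-1}$ norm $O(\sqrt\epsilon)+o(|h|)$. This gives the bound on $\epsilon E^\epsilon$.

**Proof of (b).** The function $q=RB\varphi$ is bounded in $L^2$ and orthogonal to $\varphi$. For type II it satisfies
$$
-Aq=(B-b^\epsilon)\varphi+o(1)\quad\text{in }L^2.
$$
Every weak limit $q_*\in L^2(\mathbb R)$ of $\sqrt\epsilon\,q(x_\epsilon+\epsilon y)$ is therefore orthogonal to $\varphi_*$ and solves $-A_*q_*=(B_*-b)\varphi_*$. The stretched functions $B\varphi$ converge strongly, so $c^\epsilon\to(q_*,B_*\varphi_*)=c$.

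If $h=O(\sqrt\epsilon)$, Lemma 2.1(3) and (6.1) give
$$
a_{21}\chi/\sqrt\epsilon\to c_2\delta_{x^*},\qquad-a_{12}\chi/\sqrt\epsilon\to c_1\delta_{x^*}\qquad\text{in }H^{-1}.
$$
Thus $z=T^{-1}a_{21}\chi/\sqrt\epsilon$ is bounded in $H^1$, and $E^\epsilon=c_1z(x^*)+o(1)$.

If $\lambda\to\lambda_*$, then $z\rightharpoonup c_2T_*^{-1}\delta_{x^*}$, and expansion in the $\psi_n$ gives $E^\epsilon\to E_K(\lambda_*)$. If $|\lambda|\to\infty$, then $z\to0$ in $L^2$, and hence uniformly. In that case $E^\epsilon$ and $E_K(\lambda)$ both tend to zero.

**Proof of (c).** Pair (6.4) with $\bar\chi$ and take real parts. Using $\mathfrak m=\epsilon E^\epsilon$ and (a), we obtain
$$
\nu\|\chi-\varphi\|^2+|\operatorname{Re}h|\int B|\chi|^2+\operatorname{Re}\eta\,\|\chi\|^2\le O(\epsilon)+o(|h|^2).
$$
Since $B\ge-C\epsilon$, it follows that $\|\chi-\varphi\|\to0$. Hence $\int B|\chi|^2\to b>0$.

The condition $|1+h|\le1$ means $|h|^2\le2|\operatorname{Re}h|$, so the term $o(|h|^2)$ can be absorbed on the left. This gives $|\operatorname{Re}h|+\operatorname{Re}\eta=O(\epsilon)$ and $h=O(\sqrt\epsilon)$. Finally, (3.2) and (a) give $\eta=O(\sqrt\epsilon)$. ∎
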